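\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\QS}{\mathrm{QSchur}^{\bullet}}
\newcommand{\QC}{\mathrm{QSchur}_{\mathbf f}}
\newcommand{\QAW}{\mathrm{QWeb}^{\bullet}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\EMat}{\mathrm{EMat}}
\newcommand{\mg}{\mathsf m}
\newcommand{\spl}{\mathsf s}
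\newcommand{\crs}{\mathsf x}
\newcommand{\lft}{\mathsf l}
\newcommand{\rgt}{\mathsf r}

\begin{document}
\title{Affine and cyclotomic Schur categories of type Q}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct affine and cyclotomic Schur categories of type $Q$, both degenerate and quantum, over an arbitrary commutative ring. We give diagrammatic bases for all their morphism spaces, and a presentation. We determine exactly when the cyclotomic category agrees with the category of permutation modules of a cyclotomic Hecke--Clifford superalgebra. The degenerate affine case without red strands gives the basis theorem of Song and X.~Wang, without their hypothesis that $2$ is invertible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Webs of type $Q$}
Webs of type $A$ \cite{CKM,BEEO} have an analog of type $Q$, found by Brown and Kujawa \cite{BKu} and quantized in \cite{BDK}. Song and X.~Wang \cite{SX} introduced the affine web category $\QAW$ of type $Q$, which thickens the affine Sergeev superalgebras. Their main theorem \cite[Theorem C]{SX} says that its morphism spaces have bases of elementary chicken foot diagrams, provided that $2$ is invertible in the ground ring.

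Davidson, Kujawa and Muth \cite{DKM} proved basis theorems for the degenerate affine and cyclotomic webs of a Frobenius superalgebra over a domain of characteristic zero. These apply to the Clifford superalgebra, also over $\Z$. They do not involve red strands or a quantum parameter.

\subsection{Affine Schur category of type $Q$}
In type $A$, adding red strands in the sense of Webster \cite{We} to affine webs gives the affine Schur category. Its cyclotomic quotients describe the cyclotomic Schur algebras of Dipper, James and Mathas \cite{DJM}; see \cite{MS,SW,SSW}. The introduction of \cite{SX} asks for the type $Q$ version of this construction, and also for a quantum version of $\QAW$. Moran \cite{Mo} treats red strands together with thin black strands in the degenerate case, and lists the thick version as an open direction.

We construct all these categories at once. The resulting monoidal supercategory $\QS$ has a \emph{degenerate case}, built on the affine Sergeev superalgebra, and a \emph{quantum case}, built on the affine Hecke--Clifford superalgebra \cite{JN}. Its red strands are labeled by cyclotomic polynomials of any level, even or odd.

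One new feature is needed. In $\QAW$ the thick black dot is $x_1\cdots x_a$, which commutes with the symmetric group. Its naive quantum analog $X_1\cdots X_a$ does not commute with the Hecke algebra. We use instead an odd element $e$ satisfying $Te_1e_2=-e_1e_2T^{-1}$. The black dot $e_1\cdots e_a$ therefore exchanges the trivial and sign representations. For this reason our black strands carry a sign, like the symmetric and exterior strands of \cite{TVW}.

\subsection{Main results}
Throughout, $\kk$ is any commutative ring and, in the quantum case, $q$ is any unit of $\kk$. Let $\EMat_{\la,\mu}$ be the set of elementary chicken foot diagrams of Definition~\ref{def:cfd}. Each leg of such a diagram carries a dot packet.

\begin{alphatheorem}[Theorem \ref{thm:affine}]\label{A}
The set $\EMat_{\la,\mu}$ is a $\kk$-basis of $\Hom_{\QS}(\mu,\la)$.
\end{alphatheorem}

Fix red labels $\mathbf f=(f_1,\dots,f_r)$, and let $\ell_p$ be the level of $f_1\cdots f_p$. The cyclotomic Schur category $\QC$ is obtained by killing the objects which begin with a black strand. A leg has \emph{depth} $p$ if exactly $p$ red strands lie to its left at both of its ends.

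\begin{alphatheorem}[Theorem \ref{thm:cyc}]\label{B}
The diagrams in $\EMat_{\la,\mu}$ in which, for all $p$, each leg of depth $p$ carries a packet of height less than $\ell_p$ form a $\kk$-basis of $\Hom_{\QC}(\mu,\la)$.
\end{alphatheorem}

Each object $\la$ gives a permutation module $M^\la$, in the style of \cite{DJM}, over the cyclotomic Sergeev or Hecke--Clifford superalgebra. We take the endomorphism algebras of sums of these modules as the higher level queer Schur superalgebras. At level one they include the queer $q$-Schur superalgebras of Du and Wan \cite{DW}. The next result confirms the expectation in \cite{SX} and gives its exact range.

\begin{alphatheorem}[Theorem \ref{thm:perm}]\label{C}
Suppose $\ell_r\ge1$. The natural maps $\Hom_{\QC}(\mu,\la)\to\Hom(M^\la,M^\mu)$ are all bijective if and only if $\kk$ is good (Definition \ref{def:good}).
\end{alphatheorem}

Every ring containing $\frac12$ is good, for every $q$. A field fails to be good only when it has characteristic $2$ and $q=1$. In the degenerate case, $\kk$ is good exactly when $2$ is not a zero divisor.

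\begin{alphatheorem}[Theorem \ref{thm:pres}]\label{D}
The category $\QS$ is presented by merges, splits, crossings and coupons, subject to the local relations {\rm(P1)--(P5)}.
\end{alphatheorem}

The right hand sides of (P5) are specified by a finite straightening procedure; we do not give closed formulas for them. Finally, we return to the category of \cite{SX}.

\begin{alphatheorem}[Theorem \ref{thm:SX}]\label{E}
Over any $\kk$, the generators and relations of $\QAW$ present the full subcategory of the degenerate $\QS$ on black strands of sign $+$. All three parts of \cite[Theorem C]{SX} hold without assuming that $2$ is invertible.
\end{alphatheorem}

The use of permutation modules, Mackey's theorem and coupons follows the type $A$ treatments in \cite{MS,BI}. Our odd generators are a variant of Savage's \cite{Sa}, and in the degenerate case our packets are of the kind used in \cite{DKM}. The main new tool is a decomposition of the affine algebra into modules induced from Hecke subalgebras (Proposition~\ref{prop:key}). It yields both the packet basis and the cyclotomic ideal, and it involves no division. We do not address the connection with finite $W$-superalgebras raised in \cite{SX}.

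\subsection{The organization}
Section 2 defines $\QS$. Section 3 proves Theorem~\ref{A}, Section 4 proves Theorems~\ref{B} and~\ref{C}, and Section 5 proves Theorems~\ref{D} and~\ref{E}. The appendix contains the decomposition results, and depends only on Section 2.

\section{The affine Schur category of type $Q$}

\subsection{Affine Hecke--Clifford superalgebras}
Put $z=q-q^{-1}$ and $[2]=q+q^{-1}$. We fix constants as follows:
\[
\begin{array}{lll}
\text{degenerate case:}& q=1,& (h,\kappa,\alpha,\beta)=(0,1,0,1);\\
\text{quantum case:}& q\in\kk^\times,& (h,\kappa,\alpha,\beta)=(1,z,z,[2]).
\end{array}
\]
In both cases $z=h\kappa$ and $[2]\alpha=z\beta$.

Let $\cA$ be the superalgebra with odd generators $c,e$ and relations
\[c^2=1,\qquad ce+ec=he^2 .\]
The element $y=e^2$ is central and $\cA$ is a Clifford algebra over $\kk[y]$. Hence the $e^kc^\tau$ with $k\ge0$ and $\tau\in\{0,1\}$ form a basis. Let $V_\ell$ be the span of those with $k<\ell$, and put $V_\infty=\cA$. Note that $cV_\ell\subset V_{\ell+1}$.

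Let $H=H_m$ be the Hecke algebra of $\fS_m$, with $T_i^2=zT_i+1$. Let $\cH=\cH_m$ be generated by $H$ and the superalgebra $\cA^{\otimes m}$, where $T_i$ commutes with $c_j,e_j$ for $j\ne i,i+1$, and
\begin{equation}\label{eq:rel}
T_ic_i=c_{i+1}T_i,\qquad T_ie_{i+1}=e_iT_i-\kappa(c_i-c_{i+1}).
\end{equation}
In the degenerate case this is the affine Sergeev superalgebra, with $x_i=c_ie_i$. In the quantum case it is the affine Hecke--Clifford superalgebra, with $X_i=1-c_ie_i$. The PBW theorem states that
\begin{equation}\label{eq:PBW}
\cH\cong\cA^{\otimes m}\otimes H\cong H\otimes\cA^{\otimes m},\qquad
\gamma T_w\in T_w\,w^{-1}(\gamma)+\sum_{w'<w}T_{w'}\cA^{\otimes m}
\end{equation}
for $\gamma\in\cA^{\otimes m}$, the isomorphisms being given by multiplication. Spanning and the last formula follow from the relations. Independence is known over an algebraically closed field containing $\Z$, respectively $\Z[q^{\pm1}]$, by \cite[Theorem 14.2.2]{Kle} and \cite[Theorem 2.2]{BK}. So \eqref{eq:PBW} holds over these two rings, and over $\kk$ by base change.

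For $m=2$ put $T=T_1$ and $\delta=c_1-c_2$. Then $Tc_2=c_1T-z\delta$, so $T\delta=-\delta T^{-1}$. Together with \eqref{eq:rel}, this gives
\begin{equation}\label{eq:power}
Te_2^k=e_1^kT-\kappa\!\!\sum_{i+j=k-1}\!\!e_1^i\delta e_2^j,\qquad
T^{-1}e_1^k=e_2^kT^{-1}-\kappa\!\!\sum_{i+j=k-1}\!\!e_2^i\delta e_1^j .
\end{equation}

A \emph{label} is a product of elements of $\cA$ of the following kinds: $e$, of level $1$; a monic polynomial in $y$ of degree $n$, of level $2n$; and, in the quantum case only, $e-2c$, of level $1$. Levels add under products. Up to units these factors are $x$ and the monic polynomials in $x^2$, or $X\mp1$ and the monic polynomials in $X+X^{-1}$. Thus labels are the usual cyclotomic polynomials.

\begin{lemma}\label{lem:label}
Let $f$ be a label of level $\ell$, and let $0\le k\le\infty$.
\begin{enumerate}
\item Labels commute up to sign, $f^2$ is $\pm$ a monic polynomial in $y$, and $f\cA=\cA f$. Moreover $f\in\pm e^\ell+V_\ell$ and $V_{\ell+k}=fV_k\oplus V_\ell$.
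\item $T_if^{\otimes m}$ equals $f^{\otimes m}T_i$ if $\ell$ is even, and $-f^{\otimes m}T_i^{-1}$ if $\ell$ is odd.
\item For $W=fV_k$ we have $HW^{\otimes m}=W^{\otimes m}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the quantum case $e-2c$ anticommutes with $e$ and has square $4-y$. Also $e_i\mapsto2c_i-e_i$ defines an automorphism of $\cH$ fixing all $c_i$ and $T_i$.

(1) The first sentence follows from these remarks and the identities $ec=(he-c)e$ and $ce=e(he-c)$. If $f\in\pm e^\ell+V_\ell$, then $fe^j=\pm e^jf\in\pm e^{\ell+j}+V_{\ell+j}$. This proves the second sentence by induction on the number of factors of $f$.

(2) We may take $m=2$. By \eqref{eq:power} with $k=1$,
\[Te_2e_1=e_1e_2T^{-1}+ze_1^2-\kappa(e_1\delta+\delta e_1)=e_1e_2T^{-1}.\]
This settles $f=e$, hence also $f=e-2c$, and shows that $T$ commutes with $y_1y_2$. Adding the two formulas \eqref{eq:power} for $k=2$ shows that $T$ commutes with $y_1+y_2$. This settles the polynomials in $y$.

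(3) By (2) we may take $f=1$ and $m=2$. Write $T\gamma=s_1(\gamma)T+\partial(\gamma)$ with $\partial(\gamma)\in\cA^{\otimes2}$. Both inclusions are equivalent to $\partial(W^{\otimes2})\subset W^{\otimes2}$. Since $V_1^{\otimes2}H$ is a subalgebra, it suffices to show $Te_1^ie_2^j\in V_k^{\otimes2}H$ for $i,j<k$. Move $T$ past $(e_1e_2)^{\min(i,j)}$ by (2), and then apply \eqref{eq:power}.
\end{proof}

By (1) and \eqref{eq:PBW}, a tensor product of labels is not a zero divisor in $\cH$.

\subsection{The category $\QS$}\label{sec:cat}
Fix a family of labels. An \emph{object} $\la$ is a word in \emph{black strands} $a^\ep$, with thickness $a\ge1$ and sign $\ep=\pm$, and \emph{red strands} $f$ from the family. Let $m$ be its total thickness and $\mathbf f=(f_1,\dots,f_r)$ its red subword. The thicknesses determine a Young subgroup $\fS_\la$ and a subalgebra $H_\la\subset H$.

Put $q_+=q$ and $q_-=-q^{-1}$. Let $\chi_\la$ be the character of $H_\la$ with $T_i\mapsto q_\ep$ on a strand of sign $\ep$, and let $v_\la=\sum_{w\in\fS_\la}\chi_\la(T_w)T_w$. In a free $H_\la$-module, the $\chi_\la$-eigenvectors are the multiples of $v_\la$.

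A black strand lies in \emph{region} $p$ if there are $p$ red strands to its left. Let $p_1\le\dots\le p_m$ list the regions of the black strands, each repeated according to its thickness. Put
\[F_p=f_1\cdots f_p,\qquad G_p=f_{p+1}\cdots f_r,\qquad \pi_\la=G_{p_1}\otimes\dots\otimes G_{p_m},\]
and let $\ell_p$ be the level of $F_p$. By Lemma~\ref{lem:label}(2), $\pi_\la H_\la=H_\la\pi_\la$. Thus $\pi_\la v_\la$ is a left eigenvector for a character $\chi'_\la$, obtained from $\chi_\la$ by changing the signs in the regions where $G_p$ has odd level.

For objects with the same $m$ and $\mathbf f$, define
\[\cP(\mu,\la)=\{D\in v_\la\cH\cap\cH v_\mu\mid \pi_\la D\in\cH\pi_\mu\},\]
and put $\cP(\mu,\la)=0$ otherwise. We say that $d\in\cH$ \emph{represents} $D$ if $D=dv_\mu$. The map $D\mapsto\pi_\la D$ identifies $\cP(\mu,\la)$ with
\[E(\mu,\la)=\{u\in\pi_\la\cH\cap\cH\pi_\mu\mid u\text{ is a left $\chi'_\la$- and right $\chi_\mu$-eigenvector}\}.\]
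Since $\cH\pi_\mu$ is a free right $H_\mu$-module, $E(\mu,\la)\subset\cH\pi_\mu v_\mu$.

If $d$ represents $B\in\cP(\nu,\la)$ and $D\in\cP(\mu,\nu)$, put $B\circ D=dD$. Because $D\in v_\nu\cH$, this is independent of $d$, and
\begin{equation}\label{eq:comp}
\pi_\la B=b\,\pi_\nu v_\nu\quad\Longrightarrow\quad\pi_\la(B\circ D)=b\,\pi_\nu D .
\end{equation}
Hence $B\circ D\in\cP(\mu,\la)$. Concatenation and the maps $\cH_m\otimes\cH_{m'}\to\cH_{m+m'}$ make $\cP=\cP_\kk$ a strict monoidal supercategory. Indeed $\pi_{\la\la'}=\pm G^{\otimes m}\pi_\la\otimes\pi_{\la'}$, where $G$ is the product of the labels of $\la'$, and $G^{\otimes m}\cH_m=\cH_mG^{\otimes m}$.

Let $w_{a,b}$ be the longest minimal representative of $\fS_{a+b}/\fS_a\times\fS_b$. We have the following morphisms, listed with representing elements:
\[
\begin{array}{lll}
\text{split}&\spl:(a+b)^\ep\to a^\ep b^\ep,&1,\\
\text{merge}&\mg:a^\ep b^\ep\to(a+b)^\ep,&\sum_dq_\ep^{\,l(d)-ab}T_d,\\
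\text{black crossing}&\crs:a^\ep b^{\ep'}\to b^{\ep'}a^\ep,&T_{w_{a,b}},\\
\text{left crossing}&\lft:f\,a^\ep\to a^\ep f,&1,\\
\text{right crossing}&\rgt:a^\ep f\to f\,a^{(-1)^\ell\ep},&f^{\otimes a}.
\end{array}
\]
Here $d$ runs over the minimal coset representatives and $\ell$ is the level of $f$. A \emph{coupon} is a morphism $a^\ep\to a^{\ep'}$. It is represented by a unique element of $\Gamma^a_{\ep'\ep}=\Gamma^a_{\ep'\ep}(\infty)$, where
\[\Gamma^a_{\ep'\ep}(\ell)=\{\gamma\in V_\ell^{\otimes a}\mid T_i\gamma v_{a^\ep}=q_{\ep'}\gamma v_{a^\ep}\text{ for all }i\}.\]
The \emph{black dot} is the coupon $e^{\otimes a}:a^\ep\to a^{-\ep}$.

\begin{definition}\label{def:good}
The ring $\kk$ is \emph{good} if $u\mapsto(\alpha u,\beta u)$ is a bijection from $\kk$ onto $\{(s,t)\in\kk^2\mid[2]s=zt\}$.
\end{definition}

In the degenerate case this says that $2$ is not a zero divisor. In the quantum case it holds if $[2]$ and $z$ generate the unit ideal. As $[2]^2-z^2=4$, this includes all rings containing $\frac12$, and all fields except those with $2=0$ and $q=1$. In a good ring, $[2]t=zt=0$ implies $t=0$.

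Let $R$ be the polynomial ring over $\Z$, respectively $\Z[q^{\pm1}]$, with one variable for each non-leading coefficient of each polynomial factor of our labels. The labels lift to $R$, and $\kk$ is an $R$-algebra. The ring $R$ is good: it is a unique factorization domain of characteristic zero, in which $[2]$ and $z$ are coprime in the quantum case.

\begin{definition}
The \emph{affine Schur category of type $Q$} is $\QS=\kk\otimes_R\cP_R$.
\end{definition}

There is an evident functor $\QS\to\cP_\kk$. We shall see that it is an isomorphism when $\kk$ is good.

\section{Basis for the affine Schur category of type $Q$}

\subsection{Dot packets}
For $K\subset\{1,\dots,a\}$, let $\hat c_K$ be the increasing product of the $c_i$ with $i\notin K$, multiplied by $(-1)^{\sum_{i\in K}i}$. The \emph{white dots} $\xi^0,\xi^1:a^\ep\to a^{\ep'}$ are
\begin{align*}
&\xi^0=1,\qquad\xi^1=\sum_{i=1}^aq_\ep^{2i-2}c_i&&\text{if }\ep'=\ep,\\
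&\xi^\tau=\sum_{j=0}^{N}(\ep\alpha)^j\beta^{N-j}\sum_{|K|=\tau+2j}\hat c_K,\qquad N=\Big\lfloor\frac{a-\tau}2\Big\rfloor&&\text{if }\ep'=-\ep.
\end{align*}
For example, the quantum white dots $2^+\to2^-$ are $[2]c_1c_2-z$ and $c_1-c_2$.

\begin{lemma}\label{lem:white}
If $\kk$ is good, then $\{\xi^0,\xi^1\}$ is a basis of $\Gamma^a_{\ep'\ep}(1)$.
\end{lemma}

\begin{proof}
The element $T_i$ commutes with $c_j$ for $j\ne i,i+1$. Suppressing $v_{a^\ep}$, it acts by
\[1\mapsto q_\ep,\quad c_i\mapsto q_\ep c_{i+1},\quad c_{i+1}\mapsto q_\ep^{-1}c_i+zc_{i+1},\quad c_ic_{i+1}\mapsto z-q_\ep^{-1}c_ic_{i+1}.\]
Expand $\gamma\in V_1^{\otimes a}$ in increasing monomials. Let $g_{00},g_{10},g_{01},g_{11}$ be the coefficients of four monomials which agree outside the positions $i,i+1$.

The eigenvalue $q_\ep$ imposes $zg_{11}=[2]g_{11}=0$ and $g_{01}=q_\ep^2g_{10}$. So all monomials of degree at least $2$ have coefficient zero, and the first case follows.

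The eigenvalue $-q_\ep^{-1}$ imposes $g_{01}=-g_{10}$ and $\ep[2]g_{00}+zg_{11}=0$. Equivalently, $\gamma=\sum_Kg_{|K|}\hat c_K$ with $\ep[2]g_{n+2}=zg_n$ for $0\le n\le a-2$. It remains to see that the solutions of $[2]s_{j+1}=zs_j$ $(0\le j<N)$ are freely generated by $(\alpha^j\beta^{N-j})_j$. This is clear in the degenerate case. In the quantum case, write uniquely $(s_{j+1},s_j)=(zs'_j,[2]s'_j)$. Then $[2]s'_{j+1}=zs'_j$, and we use induction on $N$.
\end{proof}

Consider sequences $(a_k,\tau_k)_{k\ge0}$ of non-negative integers with $\sum_ka_k=a$ and $\tau_k\le\min(1,a_k)$. The corresponding \emph{dot packet} $a^\ep\to a^{\ep'}$ is defined as follows. Split $a^\ep$ into strands of thicknesses $\dots,a_2,a_1,a_0$, omitting zeros. On the strand $a_k$ put the white dot $\xi^{\tau_k}$ with target sign $(-1)^k\ep'$, followed by $k$ black dots. Then merge. The \emph{height} of the packet is $\max\{k\mid a_k>0\}$.

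\begin{proposition}\label{prop:packet}
Let $\kk$ be good and $1\le\ell\le\infty$. The packets of height less than $\ell$ form a basis of $\Gamma^a_{\ep'\ep}(\ell)$.
\end{proposition}

\begin{proof}
We use induction on $\ell$, starting from Lemma~\ref{lem:white}. Apply Proposition~\ref{prop:key} with $f=e$, and multiply on the right by $v=v_{a^\ep}$. This gives
\begin{equation}\label{eq:ind}
V_{\ell+1}^{\otimes a}v\cong\bigoplus_{t=0}^aH\otimes_{H_{(t,a-t)}}\big((eV_\ell)^{\otimes t}\otimes V_1^{\otimes(a-t)}\big)v .
\end{equation}
All modules involved, and by induction their eigenspaces, are free over $\kk$. So the eigenspace of an outer tensor product is the tensor product of the eigenspaces. By Lemma~\ref{lem:mackey}, the map $\gamma\otimes\gamma'\mapsto\mg\circ(e^{\otimes t}\gamma\otimes\gamma')\circ\spl$ is therefore an isomorphism
\[\bigoplus_t\Gamma^t_{-\ep',\ep}(\ell)\otimes\Gamma^{a-t}_{\ep'\ep}(1)\longrightarrow\Gamma^a_{\ep'\ep}(\ell+1).\]
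By Lemma~\ref{lem:label}(2), a black dot slides through a merge onto both legs, up to sign. This completes the induction. The case $\ell=\infty$ follows by taking the union.
\end{proof}

\subsection{The elementary chicken foot diagrams}
Let $\la,\mu$ have the same $m$ and $\mathbf f$. Let $\Mat_{\la,\mu}$ be the set of matrices $A=(a_{ij})$ over $\Z_{\ge0}$ whose row and column sums are the thicknesses of $\la$ and $\mu$. A \emph{reduced chicken foot diagram} (CFD) of shape $A$ is read from bottom to top. It splits the $j$th black strand of $\mu$ into \emph{legs} $a_{1j},a_{2j},\dots$. It then permutes the legs and red strands so that no two cross twice. Finally it merges $a_{i1},a_{i2},\dots$ into the $i$th black strand of $\la$. A leg from region $p$ to region $p'$ has depth $\min(p,p')$.

For each $A$ we fix one such diagram of the following form. At middle height, each leg of depth $p$ lies in region $p$, and legs of equal depth are in their bottom order. Below and above this height we use reduced permutation diagrams. The whole diagram is then reduced. Indeed, legs of equal depth do not cross in the lower half, and two legs of different depths are in their middle order at one end at least. The lower half contains no $\rgt$, and the upper half contains no $\lft$.

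\begin{definition}\label{def:cfd}
An \emph{elementary CFD} is one of these diagrams with a dot packet on each leg at middle height. The source and target signs of the packets are forced by $\mu$ and $\la$. The set of elementary CFDs is denoted by $\EMat_{\la,\mu}$.
\end{definition}

\subsection{A basis theorem for $\QS$}

\begin{theorem}\label{thm:affine}
The set $\EMat_{\la,\mu}$ is a basis of $\Hom_{\QS}(\mu,\la)$. If $\kk$ is good, then $\QS\cong\cP_\kk$.
\end{theorem}

\begin{proof}
Since $R$ is good, it suffices to show that $\EMat_{\la,\mu}$ is a basis of $\cP(\mu,\la)$ over every good ring.

We have $\cH v_\mu=\bigoplus_dT_d\cA^{\otimes m}v_\mu$, where $d$ runs over the minimal representatives of $\fS_m/\fS_\mu$. Let $\mathcal F_{<n}$ be the sum of the terms with $l(d)<n$. It contains $\cA^{\otimes m}T_w\cA^{\otimes m}v_\mu$ whenever $l(w)<n$. Double cosets are indexed by $\Mat_{\la,\mu}$. By Lemma~\ref{lem:mackey}, each $D\in\cP(\mu,\la)$ is uniquely a sum
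\[D=\sum_A\mg_A\gamma_Av_\mu ,\]
where $\gamma_A$ lies in the tensor product of the coupon spaces of the legs. Here $\mg_A$ is $T_{w_A}$ plus shorter terms, for the longest $d=w_A$ in the double coset $A$.

Define the \emph{weight} of a diagram as the sum of $ab$ over its merges and black crossings with inputs $a,b$; a packet counts as a single coupon. A reduced CFD of shape $A$ has weight $l(w_A)$. Put
\[\phi_A=\bigotimes(f_{p+1}\cdots f_{p'})^{\otimes a},\qquad\pi_A=\bigotimes G_{\min(p,p')}^{\otimes a}=\pm w_A^{-1}(\pi_\la)\phi_A .\]
The products run over the legs in their bottom order, a leg having thickness $a$ and going from region $p$ to region $p'$. The factor $f_{p+1}\cdots f_{p'}$ is $1$ if $p'\le p$. By \eqref{eq:PBW}, the elementary CFD $[A;\gamma]$ whose packets have tensor product $\gamma$ satisfies
\begin{equation}\label{eq:lead}
[A;\gamma]\in\pm T_{w_A}\phi_A\gamma\,v_\mu+\mathcal F_{<l(w_A)} .
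\end{equation}
With Proposition~\ref{prop:packet}, this proves linear independence.

For spanning, take $D$ as above and let $l(w_A)$ be maximal with $\gamma_A\ne0$. The coefficient of $T_{w_A}$ in $\pi_\la D$ is $w_A^{-1}(\pi_\la)\gamma_A$. It lies in $\pi_\mu\cA^{\otimes m}$, because
\[\pi_\la D\in\cH\pi_\mu v_\mu=\bigoplus_dT_d\,\pi_\mu\cA^{\otimes m}v_\mu .\]
The $G_p\cA$ form a chain of $\kk$-direct summands of $\cA$, so this coefficient lies in $\pi_A\cA^{\otimes m}$. Hence $\gamma_A=\phi_A\gamma$ for some $\gamma$. By Lemma~\ref{lem:label}(2), $\gamma$ again lies in a tensor product of coupon spaces, so it is a combination of tensor products of packets. By \eqref{eq:lead}, subtracting elementary CFDs of shape $A$ removes $\gamma_A$ and otherwise changes only terms of smaller weight. We conclude by induction.
\end{proof}

\section{Basis for the cyclotomic Schur category of type $Q$}

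Fix $\mathbf f$. Put $F=F_r$ and $\ell=\ell_r\ge1$, and write $V=V_\ell$. Let $J$ be the two-sided ideal of $\cH$ generated by $F\otimes1^{\otimes(m-1)}$.

\begin{definition}
The \emph{cyclotomic Schur category} $\QC$ is the full subcategory of $\QS$ on the objects with red subword $\mathbf f$, modulo the ideal generated by the objects having a black strand in region $0$.
\end{definition}

The case $r=1$ is the cyclotomic web category of type $Q$.

\subsection{The cyclotomic ideal}
Put
\[\cP^\flat(\mu,\la)=\{D\in\cP(\mu,\la)\mid\pi_\la D\in V^{\otimes m}H\},\quad\mathcal K(\mu,\la)=\{D\in\cP(\mu,\la)\mid\pi_\la D\in J\}.\]

\begin{proposition}\label{prop:ideal}
Over any ring, $\cP(\mu,\la)=\cP^\flat(\mu,\la)\oplus\mathcal K(\mu,\la)$. Moreover $\mathcal K$ is the ideal generated by the objects having a black strand in region $0$.
\end{proposition}

\begin{proof}
We use the decomposition $\cH=\bigoplus_S\cH_S$ of \S\ref{sec:compat}, in which $\cH_\emptyset=V^{\otimes m}H$ and the other terms add up to $J$. Both $\cH_\emptyset$ and $J$ are $H$-bimodules. So the first claim follows from Lemma~\ref{lem:compat}(3).

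If $\nu$ has a black strand in region $0$, then $\pi_\nu\in J$. By \eqref{eq:comp}, morphisms factoring through $\nu$ lie in $\mathcal K$.

Conversely, let $u=\pi_\la D\in J$. As a left $H$-module,
\[J\cong\bigoplus_{t\ge1}H\otimes_{H_{(t,m-t)}}N_t,\qquad N_t=\big((F\cA)^{\otimes t}\otimes V^{\otimes(m-t)}\big)H.\]
By Lemma~\ref{lem:mackey}, $u=\sum_S\mg_{d_S}u_S$ with eigenvectors $u_S\in N_{|S|}$. Here $S$ runs over the non-empty subsets of $\{1,\dots,m\}$ meeting each black strand of $\la$ in an initial segment.

For such an $S$, let $\nu$ be obtained from $\la$ by splitting off these segments and moving them, in order, to the far left. Choose the signs of $\nu$ so that $u_S$ is a $\chi'_\nu$-eigenvector. Then $\pi_\nu=\pi_{\la,S}$ in the notation of Lemma~\ref{lem:compat}. Up to a unit, $T_{d_S}u_S$ is the $\cH_S$-component of $u$. Hence $u_S$ is a right $\chi_\mu$-eigenvector, and it lies in $\pi_\nu\cH\cap\cH\pi_\mu$ by Lemma~\ref{lem:compat}(2),(3). Thus $u_S=\pi_\nu D_S$ with $D_S\in\cP(\mu,\nu)$.

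By Lemmas~\ref{lem:mackey} and~\ref{lem:compat}(1), the element $\mg_{d_S}\pi_\nu v_\nu$ lies in $E(\nu,\la)$. So it equals $\pi_\la B_S$ with $B_S\in\cP(\nu,\la)$. Now \eqref{eq:comp} gives $D=\sum_SB_S\circ D_S$.
\end{proof}

\subsection{A basis theorem for $\QC$}
Call an elementary CFD \emph{bounded} if, for all $p$, each leg of depth $p$ carries a packet of height less than $\ell_p$.

\begin{theorem}\label{thm:cyc}
The bounded elementary CFDs form a basis of $\Hom_{\QC}(\mu,\la)$.
\end{theorem}

\begin{proof}
Forming the quotient commutes with base change, so we may work over $R$. By Proposition~\ref{prop:ideal}, it suffices to show that the bounded diagrams form a basis of $\cP^\flat(\mu,\la)$. They are independent by Theorem~\ref{thm:affine}.

Let $D$ be bounded. Let $\nu$ be the object just above its packets, and let $\gamma$ be their tensor product in the middle order. The lower half of $D$ is represented by an element of $H$. If $d$ represents a merge, black crossing or right crossing $\nu'\to\nu''$, then $\pi_{\nu''}d\in H\pi_{\nu'}$. Applying this along the upper half gives $\pi_\la D\in H\pi_\nu\gamma H$. Since $G_pV_{\ell_p}\subset V$, we have $\pi_\nu\gamma\in V^{\otimes m}$. So $D\in\cP^\flat(\mu,\la)$ by Lemma~\ref{lem:label}(3).

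Conversely, apply the spanning argument of Theorem~\ref{thm:affine} to $D\in\cP^\flat(\mu,\la)$. Now $\pi_\la D\in\bigoplus_dT_dV^{\otimes m}v_\mu$, so the leading coefficient $\pm\pi_A\gamma$ lies in $V^{\otimes m}$. Since $G_p\cA\cap V=G_pV_{\ell_p}$, Proposition~\ref{prop:packet} shows that only bounded diagrams are subtracted. The difference stays in $\cP^\flat(\mu,\la)$, and the induction continues.
\end{proof}

\subsection{Higher level queer Schur superalgebras}
Let $\bar\cH=\cH/J$ be the cyclotomic Sergeev or Hecke--Clifford superalgebra, and put $M^\la=\bar\cH\pi_\la v_\la$. Homomorphisms below are ordinary module homomorphisms, of either parity.

For $D=v_\la d\in\cP(\mu,\la)$, right multiplication by $d$ defines
\[\Psi(D):M^\la\to M^\mu,\qquad\pi_\la v_\la\mapsto\pi_\la D .\]
By \eqref{eq:comp}, $\Psi$ is a contravariant functor, and its kernel is $\mathcal K$. So it induces a functor on $\QC$.

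\begin{theorem}\label{thm:perm}
The maps $\Psi:\Hom_{\QC}(\mu,\la)\to\Hom_{\bar\cH}(M^\la,M^\mu)$ are bijective for all $\la,\mu$ if and only if $\kk$ is good.
\end{theorem}

\begin{proof}
We first show that $\cP^\flat(\mu,\la)\cong\Hom_{\bar\cH}(M^\la,M^\mu)$ over any ring. Only surjectivity remains. Given a homomorphism, let $u\in\cH_\emptyset$ be the lift of the image of $\pi_\la v_\la$. As $\cH_\emptyset\cong\bar\cH$ as $H$-bimodules, $u$ is a left $\chi'_\la$- and right $\chi_\mu$-eigenvector. It is the $\cH_\emptyset$-component of an element of $\cH\pi_\mu$, so $u\in\cH\pi_\mu$ by Lemma~\ref{lem:compat}(3). In $\bar\cH$ it is killed by the left annihilator of $\pi_\la$, so $u\in\pi_\la\cH$ by Lemma~\ref{lem:ann}. Hence $u\in E(\mu,\la)$, as required.

For good $\kk$ the theorem now follows from Theorem~\ref{thm:affine} and Proposition~\ref{prop:ideal}.

Conversely, suppose that $\Psi$ is bijective for $\mu=(\mathbf f,2^+)$ and $\la=(\mathbf f,2^-)$. This says that $\Gamma^2_{-+}(\ell)$ commutes with base change from $R$ to $\kk$. By \eqref{eq:ind}, $V_1^{\otimes2}v$ is a direct summand of the $H_2$-module $V^{\otimes2}v$ over $R$. So $\Gamma^2_{-+}(1)$ commutes with base change too. Its even part is $\{tc_1c_2-s\mid[2]s=zt\}$, which over $R$ is freely generated by $\beta c_1c_2-\alpha$. Thus $\kk$ is good.
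\end{proof}

\section{Presentations}

\subsection{Generators and relations for $\QS$}
We list relations over $R$, and then extend scalars. Identity strands are suppressed, and $a,b$ are the thicknesses of the two strands involved.
\begin{enumerate}
\item[(P1)] Merges are associative, splits are coassociative, and black crossings satisfy the braid relation. Merges and splits slide through $\crs$, $\lft$ and $\rgt$. The only scalar is $(-1)^{ab\ell}$, when a merge passes a right crossing of level $\ell$.
\item[(P2)] Coupons are linear in $\gamma\in\Gamma^a_{\ep'\ep}$, they compose by multiplication in $\cA^{\otimes a}$, and $1\in\Gamma^a_{\ep\ep}$ is the identity. Moreover
\[\spl\circ\gamma=\gamma\circ\spl,\qquad\gamma\circ\mg=\mg\circ w_{a,b}^{-1}(\gamma),\]
where the coupons on the right are read in $\Gamma^a_{\ep'\ep}\otimes\Gamma^b_{\ep'\ep}$.
\item[(P3)] Writing $[A]$ for the undecorated CFD of a $2\times2$ matrix,
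\[\crs\circ\spl=q_\ep^{ab}\spl,\qquad\mg\circ\crs=q_\ep^{ab}\mg,\qquad\spl\circ\mg=\sum_Aq_\ep^{-a_{11}a_{22}}[A].\]
Also $\mg\circ(\gamma\otimes\gamma')\circ\spl$ is the coupon $\gamma''$ with $\gamma''v=\sum_dq_{\ep'}^{\,l(d)-ab}T_d(\gamma\otimes\gamma')v$, where $v=v_{(a+b)^\ep}$.
\item[(P4)] $\lft\circ\gamma=\gamma\circ\lft$, and $\rgt\circ\gamma=\gamma'\circ\rgt$ whenever $f^{\otimes a}\gamma=\gamma'f^{\otimes a}$. Both $\lft\circ\rgt$ and $\rgt\circ\lft$ equal the coupon $f^{\otimes a}$.
\item[(P5)] Each of the following diagrams equals its expansion in the basis of Theorem~\ref{thm:affine}: $\crs\circ\crs$; $(\gamma\otimes\gamma')\circ\crs$; and each diagram in which two black strands and one red strand cross pairwise once.
\end{enumerate}

These relations hold in $\cP_R$. Those involving only $\mg,\spl,\crs,\lft$ are standard identities in $H$. The formulas for $\gamma\circ\mg$ and $\spl\circ\mg$ follow from Lemma~\ref{lem:mackey} by reading off the coefficients of the $T_{w_A}$. The remaining ones follow from these and the definitions. The expansions in (P5) are computed from \eqref{eq:rel} by the procedure in the proof of Theorem~\ref{thm:affine}.

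\begin{theorem}\label{thm:pres}
The monoidal supercategory $\QS$ is generated by $\mg,\spl,\crs,\lft,\rgt$ and the coupons, subject only to {\rm(P1)--(P5)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:affine}, it suffices to show that the elementary CFDs span the category with this presentation over $R$. We use induction on the weight. Write $\equiv$ for equality up to sign and diagrams of smaller weight.

\textbf{Step (1).} Every diagram is a combination of diagrams of no greater weight of the form
\[(\text{merges})\circ(\text{crossings and coupons})\circ(\text{splits}).\]
To see this, add one generator at a time on top. A crossing or coupon slides below the merges by (P1) and (P2), which preserve the weight. A split passes the uppermost merge by (P3), where $[A]$ has weight $ab-a_{11}a_{22}\le ab$. It then passes the remaining merges by induction on their number. The new splits slide down through the middle part by (P1) and (P2).

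\textbf{Step (2).} The leading term computation \eqref{eq:lead} applies to the diagrams in (P5). It shows that, up to $\equiv$, coupons slide through black crossings and the braid relations with one red strand hold. Also $\crs\circ\crs\equiv0$, since it has weight $2ab$ and every CFD in its expansion has weight at most $ab$. By (P4), coupons slide through red crossings in both directions, and a double red crossing is a coupon.

Two reduced words of a permutation are related by braid moves, and braid moves bring a non-reduced word to one with two equal adjacent letters. Red strands never cross, so no other braid moves occur. Hence the middle part is either $\equiv0$, or $\equiv$ any prescribed reduced diagram of its permutation, with one coupon on each black strand at any prescribed place.

\textbf{Step (3).} Suppose two strands leaving the same bottom vertex cross. Then so do two neighboring ones, and we may put their crossing at the very bottom of the middle part. By coassociativity and (P3), the diagram is $\equiv0$. The same argument applies at the top.

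If no such crossing occurs but two strands have the same bottom and top vertices, then two such strands are neighbors at both ends. Draw them parallel, with their coupons at the bottom, and slide their merge down. The last relation in (P3) shows that the diagram is $\equiv0$.

What remains is a reduced CFD with coupons. By Step (2) and Proposition~\ref{prop:packet}, it is $\equiv$ a combination of elementary CFDs.
\end{proof}

\subsection{The affine web category over any ring}
In this subsection we are in the degenerate case, and $x=ce$.

The category $\QAW$ of \cite[\S2]{SX} is obtained from the type $A$ web category by adjoining odd white dots $\mathsf w_a$ and even black dots $\omega_a$ of degree $a$. Its defining relations have integer coefficients, so they make sense over any ring. We use the following ones.
\begin{itemize}
\item White dots slide through crossings, and pass merges and splits by the Leibniz rule. Moreover $\mathsf w_a^2=a$ and $\mathsf w_a=\mg\circ(1_{a-1}\otimes\mathsf w_1)\circ\spl$.
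\item Black dots anticommute with white dots on the same strand, pass merges and splits onto both legs, and slide through crossings modulo lower degree.
\end{itemize}
Put $\omega_{a,j}=\mg\circ(\omega_j\otimes1_{a-j})\circ\spl$ and $\omega^\circ_{a,j}=\mg\circ(\omega_{a-1,j}\otimes\mathsf w_1)\circ\spl$. The packets of \cite{SX} are
\[g_{\nu,\eta}=\prod_i\omega^\circ_{a,\nu_i-1}\prod_i\omega_{a,\eta_i},\]
where $\nu$ is a strict partition and $\eta$ is a partition, both with parts at most $a$. Define the height of $g_{\nu,\eta}$ to be $l(\eta)+\#\{i\mid\nu_i>1\}$.

\begin{theorem}\label{thm:SX}
Let $\kk$ be any commutative ring.
\begin{enumerate}
\item $\QAW$ is isomorphic to the full subcategory of $\QS$ on words in the $a^+$.
\item The reduced CFDs with a packet $g_{\nu,\eta}$ on each leg form a basis of $\Hom_{\QAW}(\mu,\la)$.
\item Those without black dots form a basis for the finite web category $\mathrm{QWeb}$ of \cite{SX}, which is therefore a subcategory of $\QAW$.
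\item Theorems \ref{thm:affine} and \ref{thm:cyc} hold with the packets $g_{\nu,\eta}$, once $a^-$ is identified with $a^+$ by the isomorphism $c^{\otimes a}$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat $\kk=\Z$, and $\kk=R$ in (4).

(1) Over $\mathbb C$, the endomorphism algebra of $1^m$ in $\QAW$ is $\cH_m$ by \cite[\S4.4]{SX}. Compose a morphism $\mu\to\la$ with the full merge $1^m\to\mu$ and the full split $\la\to1^m$. This defines a monoidal functor to $\cP_{\mathbb C}$. It preserves merges, splits and crossings, and sends $\mathsf w_a$ to $\sum_ic_i$ and $\omega_a$ to $x^{\otimes a}$. These images lie in $\cP_\Z\subset\cP_{\mathbb C}$, so the functor is defined over $\Z$.

In $\QAW$ over $\Z$ we have
\[2=\mathsf w_2^2=\mathsf w_2\circ\mg\circ(1\otimes\mathsf w_1)\circ\spl=\mg\circ(\mathsf w_1\otimes\mathsf w_1)\circ\spl+2 .\]
Hence $\mg\circ(\mathsf w_1\otimes\mathsf w_1)\circ\spl=0$, with no division by $2$.

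Now express all white dots by thin ones, and work up to sign and lower degree. As in Step (1) above, it suffices to consider diagrams consisting of splits, then dots, then crossings, then merges. Each middle strand carries $k$ black dots and $\tau\le1$ white dots, and is thin if $\tau=1$. Crossings are symmetric and are absorbed by merges and splits, so the strands at each vertex can be reordered freely. Two strands with the same end vertices and the same $(k,\tau)$ can be fused. This produces a binomial coefficient if $\tau=0$, and zero if $\tau=1$. A remaining pair of types $(k,0)$ and $(k,1)$ fuses into one strand carrying $\omega^k\mathsf w$.

So $\QAW$ is spanned by the reduced CFDs whose legs are split into strands $\dots,a_1,a_0$ carrying $\omega_{a_k}^k\mathsf w_{a_k}^{\tau_k}$. The image of $\omega_a^k\mathsf w_a^\tau$ is $\pm(e^{\otimes a})^k\xi^\tau$. Thus this spanning set maps bijectively onto $\EMat_{\la,\mu}$, up to signs. This proves (1). The same argument without black dots proves (3).

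For (2) and (4), we show that the $g_{\nu,\eta}$ of height less than $\ell$ form a $\Z$-basis of $\Gamma^a_{++}(\ell)$. They lie in this space, because $\omega_{a,j},\omega^\circ_{a,j}\in V_2^{\otimes a}$, $\omega^\circ_{a,0}\in V_1^{\otimes a}$, and $V_iV_j\subset V_{i+j-1}$. The part of top degree in the $x_i$ of any coupon is $\fS_a$-invariant. So it suffices to show that the top parts of these $g_{\nu,\eta}$ form a basis of the invariants in $V_\ell^{\otimes a}$.

For $\rho=(\rho_1\ge\dots\ge\rho_a\ge0)$, call a maximal interval $B$ on which $\rho$ is constant a block, and put $\theta_B=\sum_{i\in B}c_i$. The invariants have a basis consisting of the orbit sums of $x^\rho\prod_{B\in\mathcal B}\theta_B$, where $\rho_1<\ell$ and $\mathcal B$ is a set of blocks.

The lexicographically highest terms of the top parts of $\omega_{a,j}$ and $\omega^\circ_{a,j}$ are $x_1\cdots x_j$ and $x_1\cdots x_j(c_{j+1}+\dots+c_a)$. So that of $g_{\nu,\eta}$ is
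\[x^\rho\prod_i\Big(\sum_{\min B\ge\nu_i}\pm\theta_B\Big),\]
where $\rho$ is conjugate to the partition with parts $\nu_i-1$ and $\eta_i$. Here $\rho_1$ is the height of $g_{\nu,\eta}$. For fixed $\rho$, the pairs $(\nu,\eta)$ correspond bijectively to sets of blocks, namely the blocks starting at the $\nu_i$. The $\theta_B$ anticommute and have scalar squares. So the displayed product is $\pm$ the product over this set, plus products with fewer factors or with a larger sum of starting points. The transition matrix is therefore triangular with diagonal entries $\pm1$.
\end{proof}

\section{Appendix}
Here $\kk$ is any commutative ring.

\subsection{Eigenvectors in induced modules}
Let $N$ be a module over a parabolic subalgebra $H_\rho$, and let $\chi$ be a character of $H_\la$ with values $q_\pm$ on the generators. For a minimal $(\fS_\la,\fS_\rho)$-double coset representative $d$, put $\fS_\nu=d^{-1}\fS_\la d\cap\fS_\rho$. Let $\chi^d$ be the character $T_i\mapsto\chi(T_{d(i)})$ of $H_\nu$. Put
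\[\mg_d=\sum_w\chi(T_w)\chi(T_{w_0})^{-1}T_{wd},\]
where $w$ runs over the minimal representatives of $\fS_\la/d\fS_\nu d^{-1}$ and $w_0$ is the longest of them.

\begin{lemma}\label{lem:mackey}
The $\chi$-eigenvectors in $H\otimes_{H_\rho}N$ are precisely the sums $\sum_d\mg_d\otimes n_d$ with $\chi^d$-eigenvectors $n_d\in N$. The $n_d$ are unique.
\end{lemma}

\begin{proof}
By the Mackey decomposition \cite[Theorem 2.7]{DJ}, the module is the direct sum of the $H_\la$-modules $\bigoplus_wT_{wd}\otimes N$. An element $\sum_wT_{wd}\otimes n_w$ is an eigenvector if and only if two conditions hold. First, $n_{s_iw}=\chi(T_i)n_w$ whenever $s_iw>w$ is again a minimal representative. Second, $T_jn_w=\chi(T_i)n_w$ whenever $s_iwd=wds_j$. These say that $n_w=\chi(T_w)n_1$ with $n_1$ a $\chi^d$-eigenvector.
\end{proof}

\subsection{A decomposition of $\cH$}
For $S\subset\{1,\dots,m\}$ we always write $t=|S|$. Let $d_S$ be the minimal representative in $\fS_m/\fS_t\times\fS_{m-t}$ which maps $\{1,\dots,t\}$ onto $S$.

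\begin{proposition}\label{prop:key}
Let $f$ be a label of level $\ell$, and let $0\le k\le\infty$. Then
\[V_{\ell+k}^{\otimes m}H=\bigoplus_ST_{d_S}\big((fV_k)^{\otimes t}\otimes V_\ell^{\otimes(m-t)}\big)H .\]
For $k=\infty$, the terms with $S\ne\emptyset$ add up to the two-sided ideal generated by $f\otimes1^{\otimes(m-1)}$.
\end{proposition}

The last statement recovers the basis theorem for cyclotomic Hecke--Clifford superalgebras of Brundan and Kleshchev \cite[\S3]{BK}.

\begin{proof}
Let $C$ be the subalgebra $V_1^{\otimes m}H$. The left hand side is the free right $C$-module on the monomials $e^{\mathbf a}=e_1^{a_1}\cdots e_m^{a_m}$ with all $a_i<\ell+k$. It is a left $H$-module by Lemma~\ref{lem:label}(3). Compare monomials by the pair $(\sum a_i,\sum a_i^2)$, ordered lexicographically. By Lemma~\ref{lem:label}(2), $T_ie^{\mathbf a}\in e^{\mathbf a}C$ if $a_i=a_{i+1}$. Otherwise, factoring out $(e_ie_{i+1})^{\min(a_i,a_{i+1})}$ and using \eqref{eq:power} gives
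\begin{equation}\label{eq:tri}
T_ie^{\mathbf a}\in e^{s_i\mathbf a}C^\times+e^{\mathbf a}C+(\text{lower terms}).
\end{equation}

By Lemma~\ref{lem:label}(1), the space $((fV_k)^{\otimes t}\otimes V_\ell^{\otimes(m-t)})H$ has a right $C$-basis of elements $b_{\mathbf a}=e^{\mathbf a}+(\text{lower terms})$. It is indexed by the $\mathbf a$ as above with $\{i\mid a_i\ge\ell\}=\{1,\dots,t\}$. Each letter of a reduced word for $d_S$ exchanges an exponent at least $\ell$ with one less than $\ell$. So \eqref{eq:tri} gives
\[T_{d_S}b_{\mathbf a}\in e^{d_S\mathbf a}C^\times+\sum_{w<d_S}e^{w\mathbf a}C+(\text{lower terms}).\]
For $w<d_S$, the exponents at least $\ell$ of $w\mathbf a$ occupy a set $S'$ with $l(d_{S'})<l(d_S)$. Each monomial is $e^{d_S\mathbf a}$ for a unique pair $(S,\mathbf a)$. By triangularity the $T_{d_S}b_{\mathbf a}$ form a right $C$-basis, which proves the decomposition.

The ideal in question is $H(f\cA\otimes\cA^{\otimes(m-1)})H$, so it contains the terms with $S\ne\emptyset$. Their sum is an $H$-bimodule by Lemma~\ref{lem:label}(3). It contains $f\cA\otimes\cA^{\otimes(m-1)}$, by the decomposition applied to the last $m-1$ factors.
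\end{proof}

\subsection{Compatibility with red strands}\label{sec:compat}
Let $\la$ be an object, with the notation of \S\ref{sec:cat}. Put $F=F_r$ and $\ell=\ell_r$, and write $V=V_\ell$, $I=F\cA$ and $U_p=G_pV_{\ell_p}$. By Lemma~\ref{lem:label}(1),
\[G_p\cA=U_p\oplus I,\qquad V=U_p\oplus V_{\ell-\ell_p},\qquad U_p=G_p\cA\cap V.\]
Define
\[\cH_S=T_{d_S}(I^{\otimes t}\otimes V^{\otimes(m-t)})H,\qquad\pi_{\la,S}=F^{\otimes t}\otimes\bigotimes_{i\notin S}G_{p_i}.\]
By Proposition~\ref{prop:key}, $\cH=\bigoplus_S\cH_S$, and the ideal $J$ generated by $F\otimes1^{\otimes(m-1)}$ is $\bigoplus_{S\ne\emptyset}\cH_S$.

\begin{lemma}\label{lem:compat}
The following hold.
\begin{enumerate}
\item $T_{d_S}\pi_{\la,S}\in\pi_\la\cH$.
\item $\pi_\la\cH=\bigoplus_ST_{d_S}\big(I^{\otimes t}\otimes\bigotimes_{i\notin S}U_{p_i}\big)H$.
\item Both $\pi_\la\cH$ and $\cH\pi_\la$ are the sums of their intersections with the $\cH_S$.
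\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the right ideals $(G_{j_1}\otimes\dots\otimes G_{j_m})\cH$. Such an ideal grows when an index is increased, and it is stable under $T_i$ on the left if $j_i=j_{i+1}$. For $\pi_{\la,S}$ the first $t$ indices are $0$. A reduced word for $d_S$ moves these $t$ entries to the right one at a time, starting with the last. An entry bound for position $s\in S$ passes the entries $p_i$ with $i\notin S$ and $i<s$, in increasing order. Raise it to $p_i$ just before it passes $p_i$, and to $p_s$ at the end. We arrive at $\pi_\la\cH$.

(2) The inclusion $\supset$ follows from (1). Replace $I$ by $FV_k$ with $k$ finite. By Proposition~\ref{prop:key}, the right hand side becomes a free $\kk$-direct summand of $V_{\ell+k}^{\otimes m}H$, of rank $m!\prod_i(2k+2\ell_{p_i})$. It is contained in
\[\pi_\la\cH\cap V_{\ell+k}^{\otimes m}H=\Big(\bigotimes_iG_{p_i}V_{\ell_{p_i}+k}\Big)H,\]
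which is free of the same rank. So the two are equal. Now take the union over $k$.

(3) For $\pi_\la\cH$ this follows from (2). Put $B_t=(I^{\otimes t}\otimes V^{\otimes(m-t)})H_{(t,m-t)}$. By Lemma~\ref{lem:label}(3), the two factors of $B_t$ can be written in either order. We have
\[\cH=\bigoplus_{|S|=|S'|}T_{d_S}B_tT_{d_{S'}^{-1}},\]
and similarly for finite $k$. This decomposition is left-right symmetric. So the proofs of (1) and (2), with sides exchanged, give
\[\cH\pi_\la=\bigoplus_{S'}H\Big(I^{\otimes|S'|}\otimes\bigotimes_{i\notin S'}U_{p_i}\Big)T_{d_{S'}^{-1}} .\]
Writing $H=\bigoplus_{|S|=|S'|}T_{d_S}H_{(t,m-t)}$ splits each term into subspaces of the $\cH_S$.
\end{proof}

\begin{lemma}\label{lem:ann}
Let $u\in V^{\otimes m}H$. Suppose that $bu\in J$ for every $b\in\cH$ with $b\pi_\la\in J$. Then $u\in\pi_\la\cH$.
\end{lemma}

\begin{proof}
Fix $p$ such that $n=\#\{i\mid p_i\le p\}$ is positive. Put $U=U_p$ and $W=V_{\ell-\ell_p}$. Let $J'$ be the two-sided ideal of $\cH_n\subset\cH$ generated by $F_p\otimes1^{\otimes(n-1)}$. The element $G_p^{\otimes n}$ normalizes $\cH_n$ and is a left factor of $\pi_\la$, so $J'\pi_\la\subset J$. Hence $u$ lies in the left $H_n$-module
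\[N=\{u'\in V^{\otimes m}H\mid J'u'\subset J\}.\]

We show that $N\subset N_k:=(U^{\otimes k}\otimes V^{\otimes(m-k)})H$ for $1\le k\le n$. As a module over the first tensor factor $\cA$, we have $\cH/J\cong(\cA/I)\otimes V^{\otimes(m-1)}\otimes H$. The elements of $\cA/I$ killed by $F_p$ form the image of $U$. This proves the case $k=1$.

Suppose $N\subset N_k$ with $k<n$. Write an element of $N$ as $u'+u''$, according to the decomposition $V=U\oplus W$ in position $k+1$. Then $T_k(u'+u'')$ and $T_ku'$ lie in $N_k$, so $T_ku''\in N_k$. But Proposition~\ref{prop:key}, for $m=2$ and $f=G_p$, gives
\[T(U\otimes W)H_2\cap(U\otimes V)H_2=0 .\]
Since $H$ is free over the subalgebra generated by $T_k$, this forces $u''=0$.

Thus $u\in N_n$. Intersecting over all $p$ gives $u\in(\bigotimes_iU_{p_i})H\subset\pi_\la\cH$.
\end{proof}

\end{document}
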